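# Three-variable $p$-adic Asai $L$-functions for finite slope families at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a real quadratic field and $p$ any prime. We attach a $p$-adic Asai $L$-function to a small slope family of Hilbert eigenforms over $F$. It is analytic in both components of the weight and in the cyclotomic variable. If $p$ splits, the cyclotomic variable runs over all of weight space. If $p$ is inert or ramified, it runs over explicit discs around all sufficiently ramified characters; for inert $p\ge5$ these are the characters of conductor at least $p^2$. We show that this bound is optimal: at a non-split prime the untwisted critical values admit no such interpolation, whatever periods and rational Euler factor are used.

## 1. Introduction

This paper concerns the variation, in $p$-adic families, of the critical Asai $L$-values of Hilbert eigenforms over a real quadratic field $F$. For a form of weight $(k_1,k_2)$ with $t=k_1-k_2$ positive and even, these are the values at the integers $1-t/2\le s\le t/2$. We also twist by Dirichlet characters $\chi$ of $p$-power conductor, and regard $(s,\chi)$ as a point of the space $\mathcal W$ of characters of $\mathbb Z_p^\times$.

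*Split primes.* Suppose $p=\mathfrak p_1\mathfrak p_2$. Grossi, Loeffler and Zerbes interpolated these values in $\mathfrak p_1$-ordinary families with $k_2$ fixed [GLZ1], and in families ordinary at both primes with both weights varying [GLZ2]. Kazi and Loeffler [KL] treated finite slope families. Their function has two variables, since $k_2$ is fixed. It is shown to be meromorphic in $k_1$, and its interpolation formula is for $\chi=1$.

We work with the full two-dimensional family $\mathcal U$ through a form of small slope. We construct an analytic function on $\mathcal U\times\mathcal W$ which interpolates the critical values of all twists. Fixing $k_2$ and taking $\chi=1$ recovers the Asai interpolation theorem of [KL], without poles, up to the normalisation of periods.

*Inert and ramified primes.* The works just cited all require $p$ to split, and our main purpose is to remove this hypothesis. For non-split $p$ we obtain a three-variable analytic function on $\mathcal U\times\mathcal W_F$, where $\mathcal W_F\subset\mathcal W$ is an explicit union of discs. It contains $(s,\chi)$ for every $s$ and all but finitely many $\chi$. If $p\ge5$ is inert, it contains every $(s,\chi)$ with $\chi$ of conductor at least $p^2$. Theorem 7.3 is the precise statement for all primes.

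One would like to replace $\mathcal W_F$ by $\mathcal W$. Theorem 8.2 shows that this is impossible. If $p$ is not split, the two-variable statement of [KL] already fails near every point whose conductor divides $p$, for any periods and any Euler factor rational in $p^s$ and the Frobenius eigenvalues. So for inert $p\ge5$ our range of characters is exactly right. For the other non-split primes, finitely many conductors remain undecided. As in [KL], we use the imprimitive $L$-function.

*Method and related work.* We keep the strategy of [KL]: push a nearly overconvergent Eisenstein family forward to higher Coleman cohomology [BP], and project to an eigenspace. For non-split $p$ the relevant cohomology is concentrated near products of Lubin–Tate groups [BP, §1.1], where Katz's Eisenstein measure is not available. We build the Eisenstein family from the generating function of Bannai and Kobayashi [BK] and a congruence going back to Coleman [Col]. This works uniformly in $p$ and needs no $p$-adic powers of the Gauss–Manin connection.

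The translated modular curves we use are those of [LLZ], and our sheaves are variants of those in [AI21, GPR, KL]. One-variable families of holomorphic Eisenstein series near Lubin–Tate points were constructed in [GHH]. A restriction to highly ramified characters also occurs, for other $L$-functions, in [AI24] and [RJ].

## 2. Conventions

Fix $\mathbb C_p\simeq\mathbb C$. Analytic spaces are over $\mathbb C_p$, and $|\cdot|$ is the $p$-adic absolute value. Let $D$ be the discriminant of $F$, and write $\mathcal O_F=\mathbb Z[\theta]$ with $\theta-\bar\theta=\sqrt D$. Let $\sigma_1,\sigma_2$ be the embeddings of $F$, with $\sigma_1(\sqrt D)=\sqrt D>0$, and put $\theta_i=\sigma_i(\theta)$. Set $G=\operatorname{Res}_{F/\mathbb Q}\mathrm{GL}_2$, $H=\mathrm{GL}_2$, and
$$c_0=p^{1/(p-1)}\ \ (p\text{ odd}),\qquad c_0=4\ \ (p=2),\qquad c=c_0|D|^{-1/2}.$$

Put $F_p=F\otimes\mathbb Q_p$, $\mathcal O_p=\mathcal O_F\otimes\mathbb Z_p$ and $\|r\|=|r\bar r|$. The letter $\varpi$ denotes any element of $\mathcal O_p\cap F_p^\times$, and $q$ is the norm of a prime above $p$. If $p$ splits, we identify $F_p$ with $\mathbb Q_p^2$ by $(\sigma_1,\sigma_2)$ and put $\varpi_1=(p,1)$, $\varpi_2=(1,p)$.

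Let $\psi$ be the character of $\mathbb A/\mathbb Q$ with $\psi_\infty(x)=e^{-2\pi ix}$. Whittaker models are taken with respect to $\psi(\operatorname{Tr}(\cdot/\sqrt D))$. For $\xi\in\mathcal W$ let $s(\xi)$ be its derivative at $1$, and write $\xi_{s,\chi}(u)=u^s\chi(u)^{-1}$.

**Definition 2.1.** A *refined form* is a pair $(\Pi,\mu)$ as follows. The unitary cuspidal representation $\Pi$ is generated by a holomorphic newform of weight $(k_1,k_2)$, with $k_i\ge2$ and $k_1\equiv k_2\bmod2$, and has finite order central character $\varepsilon$. The character $\mu$ of $F_p^\times$ is unramified, and the Whittaker model of $\Pi_p$ contains a non-zero $K_0(p)$-invariant vector $W$ with
$$\sum_{l\in\mathcal O_p/\varpi}\begin{pmatrix}\varpi&l\\0&1\end{pmatrix}W=\mu(\varpi)\|\varpi\|^{-1/2}\,W\quad\text{for all }\varpi.\tag{2.1}$$

Equation (2.1) determines $W$ up to a scalar: we may assume $W(\operatorname{diag}(y,1))=\mu(y)\|y\|^{1/2}\mathbf 1_{\mathcal O_p}(y)$. If $\Pi_p$ is unramified, $\mu$ is a choice of Satake parameter at each prime above $p$. The *slopes* are
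$$h_i=v_p(\mu(\varpi_i))+\tfrac{k_i-1}2\quad(p\text{ split}),\qquad h_1=h_2=v_p(\mu(p))+\tfrac{k_1+k_2-2}2\quad(p\text{ non-split}).$$
The form has *small slope* if $h_i<k_i-1$ for $i=1,2$. If $p$ splits and $\Pi_p$ is unramified, we can always arrange $h_2\le(k_2-1)/2$. In that case only the condition $h_1<k_1-1$ of [KL] remains.

## 3. Nearly overconvergent cohomology at level $K_0(p)$

### 3.1. Setup

Fix a level $\mathfrak N$ prime to $p$. Let $\mathcal X$ be the adic space of a smooth projective toroidal compactification of the Shimura variety for $G$ of level $K=K_1(\mathfrak N)\cap K_0(p)$. If $K$ is not neat, we add auxiliary level and take invariants.

Let $\mathcal H_i\supset\omega_i$ be the $\sigma_i$-part of the de Rham homology of the universal abelian surface, with its Hodge line. These live on the moduli space covering $\mathcal X$. The line bundle $\Omega_i=\omega_i^2\otimes(\det\mathcal H_i)^{-1}$ descends to $\mathcal X$. So does the $\Omega_1$-torsor $\mathcal S$ of *splittings*, meaning lines in $\mathcal H_1$ complementary to $\omega_1$. For $l_1\equiv l_2\bmod 2$, let $\omega^{(l_1,l_2)}$ be the canonically extended automorphic line bundle with the unitarily normalised Hecke action. Thus $\omega^{(2,0)}=\Omega_1$ and $\omega^{(0,2)}=\Omega_2$.

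We use two standard facts.

- If $l_1\ne l_2$, the restriction of $\omega^l$ to the boundary has no cohomology: on each cycle of rational curves it is a non-trivial flat line bundle.
- For $k_i\ge2$, apart from one-dimensional representations in weight $(2,2)$, the cohomology $H^*(\mathcal X,\omega^{(k_1,2-k_2)})$ lies in degree 1. It is dual to $\bigoplus\Pi_f^K$, summed over the holomorphic cuspidal $\Pi$ of weight $(k_1,k_2)$ [Har].

We let Hecke operators act through their transposes, so that this duality is equivariant. The transpose $U'_\varpi$ of the operator in (2.1) is the double coset of $\operatorname{diag}(\varpi^{-1},1)$.

At infinite level at $p$ there are $\sigma_i$-linear Hodge–Tate maps $\mathrm{HT}_i:F_p^2\to\omega_i$, and generators $d_i$ of $\det\mathcal H_i$ corresponding to $e_1\wedge e_2$. For $g\in G(\mathbb Q_p)$,
$$g^*\mathrm{HT}_i(v)=\mathrm{HT}_i(gv),\qquad g^*d_i=\sigma_i(\det g)\,d_i.\tag{3.1}$$
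The periods $z_i=\mathrm{HT}_i(e_2)/\mathrm{HT}_i(e_1)\in\mathbb P^1$ and the sections $Q_i=\mathrm{HT}_i(e_i)^2/d_i$ of $\Omega_i$ are defined on the tower over $\mathcal X$, on which functions of finite level are locally dense [Sch], [BP, §4]. The following subsets are $K_0(p)$-stable, so they descend to $\mathcal X$:
$$\mathcal Y=\{|z_1|\le1\},\qquad\mathcal Y'=\mathcal Y\cap\{|z_2|\ge p^{1/2}\},\qquad\mathcal Z=\mathcal Y\cap\{|z_2|>p^{1/2}\}.$$
The set $\mathcal Z$ is closed in $\mathcal Y$. We write $R\Gamma_{\mathcal Z}(-)$ for cohomology with support in $\mathcal Z$, which may be computed on $\mathcal Y$ or on $\mathcal Y'$.

### 3.2. Slope bounds

Translation by $\operatorname{diag}(\varpi^{-1},1)$ multiplies $z_i$ by $\sigma_i(\varpi)$. To each fixed point $w\in\{0,\infty\}^2$, Boxer and Pilloni attach a finite slope complex $R\Gamma_w(\omega^l)$, which is independent of the radii defining the supports [BP, §1.2]. So the finite slope parts of $R\Gamma_{\mathcal Z}$ and $R\Gamma(\mathcal Y\smallsetminus\mathcal Z)$ are $R\Gamma_{(0,\infty)}$ and $R\Gamma_{(0,0)}$. That of $R\Gamma_{\mathcal X\smallsetminus\mathcal Y}(\mathcal X)$ is an extension of the other two.

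Put $b_i=1-l_i/2$ if $w_i=0$, and $b_i=l_i/2$ if $w_i=\infty$. Consider the bound
$$v_p(\text{eigenvalue of }U'_\varpi\text{ on }R\Gamma_w(\omega^l))\ \ge\ \textstyle\sum_ib_i\,v_p(\sigma_i\varpi).\tag{3.2}$$
It is proved in [BP] (see §1.3 there) for interior cohomology. For full and cuspidal cohomology it is proved with $b_i$ lowered by 1 whenever $w_i=0$. By the duality theorem of [BP, §1.2], it also holds with $b_i$ lowered by 1 whenever $w_i=\infty$ instead.

**Lemma 3.1.** *The eigenvalues (2.1) of a small slope form of weight $(k_1,k_2)$ do not occur in $R\Gamma_w(\omega^{(k_1-2j,2-k_2)})$ in the following cases:*

- *(a) $w=(0,0)$ and $0\le j<k_1/2$;*
- *(b) $w_1=\infty$ and $j=0$;*
- *(c) $w=(0,\infty)$ and $j=k_1-1$.*

*Proof.* If $p$ splits, take $\varpi=\varpi_i$. Only one term of (3.2) is non-zero, so one of the two weaker bounds equals (3.2).

If $p$ does not split, take $\varpi=p$. All the cohomology is then interior. In (a) and (b) this is because $l_1\neq l_2$. In (c) it is because $|z_1|=|z_2|$ at the cusps, so $\mathcal Z$ misses the boundary.

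Thus (3.2) applies. It would force $h_2\ge k_2-1$ in case (a), and $h_1\ge k_1-1$ in cases (b) and (c). ∎

### 3.3. Interpolation sheaves

Fix a small slope refined form of weight $(k_1^0,k_2^0)$ and prime-to-$p$ conductor $\mathfrak N$.

On $\mathcal Y'$, the group $K_0(p)$ multiplies $Q_i$ by elements of $\sigma_i(\mathcal O_p^\times)(1+p^{1/2}\mathcal O^+)$. Locally, approximate $Q_i$ at finite level, take the norm down to $\mathcal Y'$, and raise to a suitable power. This gives an integer $M$ and local generators $B_i$ of $\Omega_i^M$ on $\mathcal Y'$ with
$$|B_i/Q_i^M-1|\le|p|^2.\tag{3.3}$$
Extracting roots of order prime to $p$, we may take $M$ to be $q-1$ times a large power of $p$.

Let $\mathbb D$ be a small closed polydisc about $0$, with coordinates $\lambda_1,\lambda_2$. Define functions on it by
$$\kappa_i=M\lambda_i,\qquad k_i=k_i^0+2\kappa_i,\qquad t=k_1-k_2.$$
By the binomial series, the symbols $B_1^{\lambda_1}B_2^{-\lambda_2}$ glue to a line bundle on $\mathcal Y'\times\mathbb D$. Let $\omega^\kappa$ be its product with $\omega^{(k_1^0,2-k_2^0)}$. Its fibre at an integer point is $\omega^{(k_1,2-k_2)}$.

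The integral de Rham homology projects to a lattice in $\mathcal H_1$. Call a splitting *integral* if it splits the Hodge filtration of this lattice. For a scalar $R$, let $\mathcal S_R\subset\mathcal S|_{\mathcal Y}$ consist of the splittings which differ from an integral one by an element of $RQ_1\mathcal O^+$.

Translation by $\operatorname{diag}(\varpi^{-1},1)$ multiplies $Q_1$ by $\sigma_1(\varpi)^{-1}$ and $Q_2$ by $\sigma_2(\varpi)$. By quasi-compactness we may therefore fix $|R|$ so large that:

- $\mathcal S_R$ is a bundle of discs of radius $|RQ_1|$;
- the disc at a point lies in the disc at its translate, with relative radius $|\sigma_1\varpi|$.

It suffices to arrange the second property for uniformisers.

Let $\mathcal N$ be the sheaf on $\mathcal Y'$ of sections of $\omega^\kappa$ over $\mathcal S_R\times\mathbb D$. It is filtered by degree along $\mathcal S$, with $\operatorname{Gr}_j\mathcal N=\omega^\kappa\otimes\Omega_1^{-j}$. Locally it has a Banach basis adapted to this filtration. Three kinds of operator act on $R\Gamma_{\mathcal Z}(\mathcal N)$ and on $R\Gamma_{\mathcal Z}(\operatorname{Fil}_j\mathcal N)$.

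1. The spherical Hecke operators away from $p\mathfrak N$. These preserve $Q_i$ and $\mathcal S_R$.
2. The operators $U_\varpi=\sigma_1(\varpi)^{\kappa_1}\sigma_2(\varpi)^{\kappa_2}U'_\varpi$. The scalar cancels the effect of translation on $Q_1^{\kappa_1}Q_2^{-\kappa_2}$, so $U_\varpi$ is defined over $\mathbb D$.
3. The Casimir operator $\Delta$. This is differentiation along the fibres of $\mathcal S$, followed by the $\sigma_1$-component of the Gauss–Manin connection.

In a local trivialisation, the coefficients of $\Delta$ at integer weights are polynomials in $\lambda$. So $\Delta$ extends over $\mathbb D$, and it commutes with the Hecke operators by density. The usual formula for the Maass–Shimura operator shows that $\Delta$ acts on $\operatorname{Gr}_j\mathcal N$ by $j(k_1-1-j)$, up to normalisation.

The operator $U_p$ factors through restriction from $|z_1|\le p$, corestriction from $|z_2|>p^{3/2}$, and restriction to smaller discs. It is therefore compact [BP, §2.5]. After shrinking $\mathbb D$, the part of $R\Gamma_{\mathcal Z}(\mathcal N)$ with slope at most a given bound is a perfect complex, whose formation commutes with base change. The same holds for each $\operatorname{Fil}_j\mathcal N$.

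### 3.4. The family and its eigenfunctional

**Proposition 3.2.** *After shrinking $\mathbb D$, there is a reduced affinoid $\mathcal U$, underlying a finite flat cover of $\mathbb D$ with one point above $0$, and an $\mathcal O(\mathbb D)$-linear Hecke eigenfunctional*
$$\nu:H^1_{\mathcal Z}(\mathcal N)\to\mathcal O(\mathcal U),$$
*compatible with base change, with the following properties. Call $P\in\mathcal U$ classical if it lies over $\mathbb Z_{\ge0}^2$. Then $P$ corresponds to a small slope refined form $(\Pi[P],\mu_P)$ of weight $(k_1(P),k_2(P))$, prime-to-$p$ conductor $\mathfrak N$ and central character $\varepsilon$. Over $0$ this is the given form. The specialisation $\nu_P$ is non-zero on $H^1_{\mathcal Z}(\omega^{(k_1,2-k_2)})$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal given by $\lambda=0$, $\Delta=0$ and the eigenvalues of our form. We first work at $\lambda=0$.

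Represent $R\Gamma_{\mathcal Z}(\mathcal N)$ by Čech cochains. The compact chain map representing $U_p$ is composed of restrictions, traces, and homotopy inverses of refinement maps. These inverses can be built from splittings of Čech resolutions of $\mathcal O$, over affinoids where $\mathcal N$ has an adapted basis. So the chain map preserves the filtration, and hence so does its bounded slope projector. The image of the projector is finite-dimensional, and $\bigcup_j\operatorname{Fil}_j$ is dense. The image therefore lies in some $\operatorname{Fil}_j$.

Now $R\Gamma_{\mathcal Z}(\operatorname{Gr}_j\mathcal N)_{\mathfrak m}=0$ for $j\ge1$. For $j\ne k_1-1$ this is because $\Delta$ is invertible, and for $j=k_1-1$ it is Lemma 3.1(c). Using also (a) and (b), we get
$$R\Gamma_{\mathcal Z}(\mathcal N)_{\mathfrak m}\simeq R\Gamma_{\mathcal Z}(\operatorname{Fil}_0\mathcal N)_{\mathfrak m}\simeq R\Gamma(\mathcal X,\omega^{(k_1^0,2-k_2^0)})_{\mathfrak m},$$
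and this is concentrated in degree 1.

Return to $\mathbb D$. The operators generate a finite $\mathcal O(\mathbb D)$-algebra of endomorphisms of the bounded slope complexes for $\operatorname{Fil}_0\mathcal N$ and $\mathcal N$. The local ring of $\mathbb D$ at $0$ is henselian, so after shrinking there is an idempotent cutting out $\mathfrak m$. By Nakayama's lemma, after shrinking again, the two resulting summands are isomorphic and consist of one free module $\mathcal M$ in degree 1.

By multiplicity one and the uniqueness of $W$, we have $\dim\mathcal M/\mathfrak m\mathcal M=1$. So we may assume $\mathcal M$ is cyclic, and thus isomorphic to the image $\mathbb T$ of the Hecke algebra in $\operatorname{End}\mathcal M$. Put $\mathcal U=\operatorname{Sp}\mathbb T_{\mathrm{red}}$, and let $\nu$ be the projection to $\mathcal M\simeq\mathbb T\to\mathbb T_{\mathrm{red}}$.

We may assume that the slopes and central character are constant on $\mathcal U$. Then Lemma 3.1(a),(b) shows that a classical $P$ occurs in classical cohomology. Its space of eigenfunctionals is dual to $\mathcal M\otimes_{\mathbb T,P}\mathbb C_p$, so it is one-dimensional. This forces $\Pi[P]$ to be new at $\mathfrak N$. ∎

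Write $\mathbf a_\varpi\in\mathcal O(\mathcal U)^\times$ for the eigenvalue of $U_\varpi$. At classical points,
$$\mathbf a_\varpi=\sigma_1(\varpi)^{\kappa_1}\sigma_2(\varpi)^{\kappa_2}\mu_P(\varpi)\|\varpi\|^{-1/2}.\tag{3.4}$$

Let $P$ be classical with $t>0$. Let $\phi_P\in\Pi[P]$ have Whittaker function $W_\infty\cdot W\cdot\prod_{\ell\ne p}W_\ell^{\mathrm{new}}$. Here $W_\infty$ has weight $(-k_1,k_2)$, is supported on the identity component, and satisfies
$$W_\infty(\operatorname{diag}(y,1))=y^{(k_1+k_2)/2}e^{-4\pi y/\sqrt D}\qquad(y\in\mathbb R_{>0}).$$

Let $N_P$ be the product of $\omega^{(k_1,2-k_2)}$ with the sheaf of polynomials of degree $\le t/2$ on $\mathcal S$. It is a vector bundle on $\mathcal X$ extending the fibre of $\operatorname{Fil}_{t/2}\mathcal N$. Both $\phi_P$ and the antiholomorphic splitting of $\mathcal H_1$ are holomorphic in the second variable. So evaluating at this splitting and integrating against $\phi_P\,d\bar\tau_1$ defines an eigenfunctional $\langle-,\phi_P\rangle$ on $H^1(\mathcal X,N_P)$. It is non-zero on $\operatorname{Fil}_0$, by Serre duality [Har].

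**Lemma 3.3.** *There is $\Omega^\circ(P)\ne0$ such that $\nu_P(\gamma)=\Omega^\circ(P)\langle\gamma',\phi_P\rangle$ whenever $\gamma\in H^1_{\mathcal Z}(N_P)$ and $\gamma'\in H^1(\mathcal X,N_P)$ have the same image in $H^1(\mathcal Y,N_P)$.*

*Proof.* By Lemma 3.1(a), $\nu_P$ comes from a unique eigenfunctional on $H^1(\mathcal Y,N_P)$. Pull this back to $H^1(\mathcal X,N_P)$. By Lemma 3.1(b) the result is non-zero on $\operatorname{Fil}_0$. By strong multiplicity one, the eigensystem does not occur in the classical cohomology of the other graded pieces of $N_P$. So the eigenfunctionals on $H^1(\mathcal X,N_P)$ form a line. ∎

Choosing an algebraic basis of this line writes $\Omega^\circ(P)$ as a ratio of a $p$-adic and a complex period, as in [KL].

## 4. Pushforward from translated modular curves

Let $\mathcal X_H$ be the compact modular curve of a sufficiently small level $K_H$, with universal curve $E$ and Hodge bundle $\omega$. We describe its complex points by pairs $(\tau,g)$ with $g\in\mathrm{GL}_2(\hat{\mathbb Z})$. Such a pair gives $E=\mathbb C/(\mathbb Z\tau+\mathbb Z)$ with the level structure $v\mapsto(1,-\tau)gv$ on column vectors. At infinite level put
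$$f=\mathrm{HT}(e_1),\qquad z=\mathrm{HT}(e_2)/f,\qquad d=\det g_p\in\mathbb Z_p^\times.$$
Sections of powers of $\omega$ are measured using the semistable model of $E$.

Put $g_\varpi=\begin{pmatrix}\varpi&\theta\\0&1\end{pmatrix}$, and let $\iota_N:\mathcal X_H\to\mathcal X$ be the finite map induced by $h\mapsto hg_{p^N}$. By (3.1),
$$\iota_N^*z_i=p^{-N}(z+\theta_i),\qquad\iota_N^*Q_1=p^Nf^2/d,\qquad\iota_N^*Q_2=p^{-N}(z+\theta_2)^2f^2/d.\tag{4.1}$$
Hence $\mathcal Y_N:=\iota_N^{-1}\mathcal Y$ is the locus $|z+\theta_1|\le p^{-N}$. For large $N$ we have $|z_2|=p^N|\sqrt D|$ on its image, so the image lies in $\mathcal Z$. The locus $z=-\theta_1$ is ordinary if $p$ splits and supersingular otherwise.

The pullback $\iota_N^*\mathcal S$ is the bundle of splittings for $E$. Let $Y\in\omega^2$ measure the difference between a splitting and an integral splitting for $E$.

**Lemma 4.1.** *For large $N$ we have $|f|\ge1/c$ on $\mathcal Y_N$, and $|Y|\le c$ on $\iota_N^*\mathcal S_R$.*

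*Proof.* The cokernel of the linearised Hodge–Tate map of a $p$-divisible group is killed by any element of absolute value $1/c_0$ ([Far]; see [PS] for $p=2$). Since $|z|\le1$, this gives $|f|\ge1/c_0$.

At a point of $\mathcal Y_N$, let $\mathcal A\to E\otimes\mathcal O_F$ be the isogeny defined by $g_{p^N}$. It embeds the lattice $L_{\mathcal A}\subset\mathcal H_1$ in the de Rham lattice $L_E$, with determinant $p^N$ times a unit.

The Hodge–Tate image of $\mathcal A$ in $\omega_1$ is generated by $p^Nf$. So the integral differentials of $\mathcal A$ project to elements of norm $\le c_0p^{-N}$. Applying the endomorphism $\theta-\theta_2$ shows that this projection contains $\sqrt D\,(L_{\mathcal A}\cap\omega)$. Thus $L_{\mathcal A}\cap\omega$ has norm $\le cp^{-N}$, and a generator of the image of $L_{\mathcal A}$ modulo $\omega$ has norm $\ge1/c$. An integral splitting for $\mathcal A$ therefore has $|Y|\le c$.

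Finally, the radius $|Rp^Nf^2|$ of the disc tends to $0$. ∎

Let $\mathcal D$ be the image of $\iota_N$. The trace map sends $\iota_{N*}\Omega^1_{\mathcal X_H}$ to the dualising sheaf $\Omega^2_{\mathcal X}(\mathcal D)/\Omega^2_{\mathcal X}$. By Kodaira–Spencer, $\Omega^1_{\mathcal X_H}\otimes\iota_N^*(\Omega^2_{\mathcal X})^{-1}$ contains $\omega^{-2}$. Composing with the boundary map for $\mathcal N\subset\mathcal N(\mathcal D)$, and multiplying by $\operatorname{vol}(K_H)$, we obtain
$$\iota_{N*}:H^0(\mathcal Y_N,\iota_N^*\mathcal N\otimes\omega^{-2})\to H^1_{\mathcal Z}(\mathcal N).$$

This map commutes with base change, and with the corresponding global map for $N_P$. So Lemma 3.3 and the projection formula give, for a classical nearly holomorphic form $\mathbf E$ of weight $t$ and degree $\le t/2$,
$$\nu_P(\iota_{N*}\mathbf E)=\Omega^\circ(P)\int_{H(\mathbb Q)\mathbb R_{>0}\backslash H(\mathbb A)}\phi_P(hg_{p^N})\mathbf E(h)\,dh.\tag{4.2}$$
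Here $\langle-,\phi_P\rangle$ is normalised, by a factor depending only on the weight, so that no further constant appears.

## 5. Eisenstein–Kronecker series and their interpolation

### 5.1. The generating function

Let $\Phi$ be a Schwartz function on row vectors in $\mathbb A_f^2$, and let $a,b\ge0$. With $A=\operatorname{Im}\tau/\pi$, define
$$E^\Phi_{a,b}(\tau,g)=\frac{b!}{A^a}\sum_{0\ne(m,n)\in\mathbb Q^2}\Phi((m,n)g)\,\frac{(m\bar\tau+n)^a}{(m\tau+n)^{b+1}},$$
using Hecke summation. It has weight $a+b+1$, with $\omega$ trivialised by $du$, where $u$ is the coordinate on $\mathbb C$.

A *packet* is a function $\Phi(r)=\mathbf 1_{x+\hat{\mathbb Z}^2}(r)\,\psi((r-x)y)$, where $x=(x_1,x_2)$ is a row vector and $y$ a column vector. Packets span the Schwartz functions. To a packet we attach the torsion points $\mathbf x,\mathbf y$ of $E$ which correspond, under the level structure, to $(x_2,-x_1)^{\mathsf T}/\det g$ and $y$.

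Let $e_2^*$ be the non-holomorphic Eisenstein series of weight 2, let $\sigma$ be the Weierstrass function, and put $\vartheta(u)=e^{-e_2^*u^2/2}\sigma(u)$. Suppose $\mathbf x$, $\mathbf y$ and $\mathbf x+\mathbf y$ are non-zero, and let $\Theta(u_1,u_2)$ be the multiple of
$$e^{(u_1\bar{\mathbf x}+u_2\bar{\mathbf y})/A}\,\frac{\vartheta(\mathbf x+\mathbf y-u_1-u_2)}{\vartheta(\mathbf x-u_2)\,\vartheta(\mathbf y-u_1)}$$
with $\Theta(0,0)=1$. In this notation, [BK, Theorem 1.17] gives
$$E^\Phi_{a,b}=E^\Phi_{0,0}\cdot\partial_1^a\partial_2^b\Theta(0,0).\tag{5.1}$$

Put $E_1(u)=\vartheta'(u)/\vartheta(u)-\bar u/A$. Both $E^\Phi_{0,0}$ and the values of $E_1$ at non-zero torsion points are holomorphic forms of weight 1. The first derivatives of $\log\Theta$ at the origin are
$$E_1(\mathbf y)-E_1(\mathbf x+\mathbf y),\qquad E_1(\mathbf x)-E_1(\mathbf x+\mathbf y).\tag{5.2}$$
Writing $\wp_3=\wp(\mathbf x+\mathbf y-u_1-u_2)$, the second derivatives are
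$$\partial_1^2\log\Theta=\wp(\mathbf y-u_1)-\wp_3,\quad\partial_2^2\log\Theta=\wp(\mathbf x-u_2)-\wp_3,\quad\partial_1\partial_2\log\Theta=-\wp_3-e_2^*.\tag{5.3}$$

The antiholomorphic splitting is spanned by $(\wp+e_2^*)\,du$. So $e_2^*$ is the value there of an algebraic coordinate on the bundle of splittings. It enters $\Theta$ only through the factor $e^{-e_2^*u_1u_2}$. Hence (5.1) exhibits $E^\Phi_{a,b}$ as an algebraic nearly holomorphic form of degree $\le\min(a,b)$.

### 5.2. The $p$-adic family

The next congruence goes back to [Col]. It fixes the sign convention for $\mathrm{HT}$, on which nothing above depends.

**Lemma 5.1.** *Let $\mathbf x\neq0$ be a torsion point of $E/\mathbb C_p$, and let $\tilde{\mathbf x}\in V_pE$ lift its $p$-primary part. Then $|E_1(\mathbf x)+\mathrm{HT}(\tilde{\mathbf x})|\le c_0$.*

*Proof.* Use an integral Weierstrass equation for the semistable model. A non-zero torsion point of the formal group has valuation at most $1/(p-1)$. So the two coordinates of any non-zero torsion point have norms at most $p^{2/(p-1)}$ and $p^{3/(p-1)}$.

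Suppose $n\mathbf x=0$. Take $\varphi$ with divisor $n(\mathbf x)-n(0)$, and $\varphi_1$ with $\varphi_1^n=\varphi\circ[n]$. The addition formula for the Weierstrass zeta function gives
$$\frac{\varphi_1'}{\varphi_1}(u)=n\left(-E_1(\mathbf x)+\frac12\,\frac{\wp'(nu)+\wp'(\mathbf x)}{\wp(nu)-\wp(\mathbf x)}\right).$$

Choose $u$ with sufficiently general reduction. The second term in the bracket then has norm at most $|2|^{-1}p^{1/(p-1)}=c_0$. On the scheme $u+E[n]$, the function $\varphi_1$ is proportional to the character $E[n]\to\mu_n$ given by the Weil pairing with $\mathbf x$. By the definition of the Hodge–Tate map, the left side is therefore congruent to $\mathrm{HT}(n\tilde{\mathbf x})$ modulo $n$. Dividing by $n$ proves the claim.

For multiplicative reduction, use $\mu_n\subset E[n]$ in place of $E[n]$. ∎

Identify row vectors in $\mathbb Q_p^2$ with $F_p$ by $(m,n)\mapsto m\theta+n$. For $x,y\in F_p$ put
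$$\Phi_{x,y}(r)=\mathbf 1_{x+\mathcal O_p}(r)\,\psi(\operatorname{Tr}((r-x)y)).$$
For a real number $\varrho\ge1$, call $(x,y)$ *$\varrho$-admissible* if
$$\min\big(|\sigma_1x|,\ |\sqrt D\,\sigma_2y|\big)>\varrho c^3\qquad\text{and}\qquad x-u\sqrt D\,\bar y\notin\mathcal O_p\ \text{ for all }u\in\mathbb Z_p^\times.$$

Choose finite level approximations $f'$ to $f$ on $\{|z|\le1\}$, and $d'$ to $d$ with values in $\mathbb Z_p^\times$. They may be taken as close as we please. Set
$$\eta_1=\sigma_1(x)f'/d',\qquad\eta_2=-\sqrt D\,\sigma_2(y)f'.$$

**Proposition 5.2.** *Let $(x,y)$ be $\varrho$-admissible, and let $\Phi=\Phi^{(p)}\Phi_{x,y}$ with $\Phi^{(p)}$ arbitrary. For close enough $f',d'$ and large $N$, there is an analytic function $\mathcal F(a,b)$ on $\iota_N^*\mathcal S_R\times\{|a|,|b|\le\varrho\}$ such that*
$$E^\Phi_{a,b}=\mathcal F(a,b)\,\eta_1^a\eta_2^b\,f'\qquad\text{for all integers }a,b\ge0.$$

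*Proof.* We may assume $\Phi$ is a packet. Its column vector at $p$ is $(\operatorname{Tr}\theta y,\operatorname{Tr}y)^{\mathsf T}$. Identify column vectors with $F_p$ by $v\mapsto v_1-\theta v_2$. Then the $p$-parts of $\mathbf x$ and $\mathbf y$ are represented by $x/d$ and $-\sqrt D\,\bar y$. By admissibility, $\mathbf x$, $\mathbf y$ and $\mathbf x+\mathbf y$ are non-zero.

We have $\mathrm{HT}(v)=(v_1+zv_2)f$, and $z$ is close to $-\theta_1$ on $\mathcal Y_N$. So Lemma 5.1 shows that the two derivatives (5.2) differ from $\eta_1$ and $\eta_2$ by at most $c$. Write
$$\Theta=e^{\eta_1u_1+\eta_2u_2}\,\Xi.$$

We claim that every derivative of $\log\Xi$ of order $j\ge1$ at the origin has norm $\le c^j$. We have just seen this for $j=1$. For $j\ge2$, use (5.3) and an integral Weierstrass equation with first coordinate $X$. Differences of values of $\wp$ are differences of values of $X$. The splitting $X\,du$ is integral, so $\wp+e_2^*$ becomes $X+Y$, with $|Y|\le c$ by Lemma 4.1. For $l\ge1$, the derivative $\wp^{(l)}$ is an integral polynomial of weight at most $l+2$ in the two coordinates. The bounds on torsion points now give the claim.

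Each $\Xi_{ij}=\partial_1^i\partial_2^j\Xi(0,0)$ is an isobaric polynomial with integer coefficients in the derivatives of $\log\Xi$. Hence $|\Xi_{ij}|\le c^{i+j}$. Define
$$\mathcal F(a,b)=\frac{E^\Phi_{0,0}}{f'}\sum_{i,j\ge0}\binom ai\binom bj\,\eta_1^{-i}\eta_2^{-j}\,\Xi_{ij}.$$

On $|a|\le\varrho$ we have $|\binom ai|\le(\varrho c)^i$. By Lemma 4.1, $|\eta_1|$ and $|\eta_2|$ are bounded below by a constant greater than $\varrho c^2$. So the series converges uniformly. Its values at non-negative integers are as stated, by (5.1) and the Leibniz rule. ∎

**Remark 5.3.** Suppose $y=0$ and $|\sigma_1x|>c^3$, and that $\Phi^{(p)}$ is a combination of packets for which $\mathbf y$ has non-zero prime-to-$p$ part. The same proof, with $\Theta=e^{\eta_1u_1}\Xi$, shows that $E^\Phi_{a,b}/\eta_1^a$ is analytic on $|a|\le1$ for each *fixed* $b$. The symmetric statement holds for $x=0$ and fixed $a$.

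## 6. Zeta integrals

Let $(\Pi,\mu)=(\Pi[P],\mu_P)$ with $t>0$. Let $\rho=\hat\chi|\cdot|_{\mathbb A}^s$, where $\hat\chi$ is the finite order Hecke character attached to $\chi$. Thus $\rho_p$ equals $\chi^{-1}$ on $\mathbb Z_p^\times$, and $\rho_p(p)=p^{-s}$. Put
$$Z(W',\Phi_\ell)=\int_{N_H(\mathbb Q_\ell)\backslash H(\mathbb Q_\ell)}W'(h)\,\Phi_\ell((0,1)h)\,\rho(\det h)\,dh.$$

As in [KL], let $\Phi^{(p)}$ be the normalised characteristic function of the integral vectors congruent to $(0,1)$ modulo $\mathfrak N\cap\mathbb Z$. Then $\prod_{\ell\ne p}Z(W_\ell^{\mathrm{new}},\Phi_\ell)$ is the imprimitive Asai $L$-function of [GLZ1, KL] with its factor at $p$ removed. Call it $L^{(p)}(\Pi,\chi,s)$, and set
$$\Lambda(\Pi,\chi,s)=(2\pi i)^{-2s}\,\Gamma\big(s+\tfrac{k_1-k_2}2\big)\,\Gamma\big(s+\tfrac{k_1+k_2}2-1\big)\,L^{(p)}(\Pi,\chi,s).$$

From now on
$$a=t/2-s,\qquad b=t/2-1+s,$$
so an integer $s$ is critical exactly when $a,b\ge0$. Identities between zeta integrals are meant as identities of meromorphic functions of $s$.

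**Lemma 6.1.** *For $\mathbf E=\chi(d)^{-1}E_{a,b}^{\Phi^{(p)}\Phi_p}$, the integral in (4.2) equals*
$$C(k_1,k_2)\,(-\sqrt D)^s\,\Lambda(\Pi,\chi,s)\,Z(g_{p^N}W,\Phi_p),$$
*where $C(k_1,k_2)\ne0$ depends only on the weight.*

*Proof.* Adelically,
$$\mathbf E(h)=\rho(\det h)\sum_{0\ne r\in\mathbb Q^2}\Phi(rh_f)\varphi(rh_\infty),\qquad\varphi(m,n)=b!\,\pi^a(n-im)^a(n+im)^{-b-1}.$$
Let $s$ vary and unfold. The integral becomes the product of the local integrals $Z$ and an archimedean factor. Up to a constant, the latter is
$$\Gamma(s+\tfrac t2)\,\pi^{t/2-s}\int_0^\infty y^{s+\frac{k_1+k_2}2-1}e^{-4\pi y/\sqrt D}\,d^\times y.$$
This is a constant times $(2\pi)^{-2s}\sqrt D^{\,s}$ times the two Gamma factors. ∎

With $d^\times y=dy/|y|$ and $\chi$ of conductor $p^n$, a direct computation gives, for $j\ge\max(n,1)$,
$$\int_{p^{-j}\mathbb Z_p}\psi(y)\alpha^{v_p(y)}\rho(y)\,d^\times y=e(\alpha,\chi,s):=\begin{cases}\dfrac{1-p^{s-1}/\alpha}{1-\alpha p^{-s}}&n=0,\\[2mm]G(\chi^{-1})\,(p^{s-1}/\alpha)^n&n\ge1.\end{cases}\tag{6.1}$$
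Here $G(\chi^{-1})=\sum_{u\in(\mathbb Z/p^n)^\times}\chi(u)^{-1}e^{2\pi iu/p^n}$.

Define a character of $F_p^\times$ and its Tate integral by
$$\delta(r)=\varepsilon(r)\mu(\bar r/r)\rho(r\bar r),\qquad I(\Phi_p)=\int_{F_p^\times}\Phi_p(r)\delta(r)\,d^\times r.$$
Put $W_\varpi=\mu(\varpi)^{-1}\|\varpi\|^{-1/2}g_\varpi W$.

**Lemma 6.2.** *Suppose $N\ge\max(n,1)$ and that $\Phi_p$ is fixed by the principal congruence subgroup of level $p^N$. For a fixed normalisation of $d^\times r$,*
$$Z(W_{p^N},\Phi_p)=e(\mu(p),\chi,s)\,I(\Phi_p).$$

*Proof.* For $l\in\mathcal O_p$, write $\theta+p^Nl=u\theta+v$ with $u\in1+p^N\mathbb Z_p$ and $v\in p^N\mathbb Z_p$. Then
$$g_{p^N}\begin{pmatrix}\varpi&l\\0&1\end{pmatrix}=\begin{pmatrix}u&v\\0&1\end{pmatrix}g_{p^N\varpi}\begin{pmatrix}u^{-1}&0\\0&1\end{pmatrix}.$$
Summing over $l$ and using (2.1), we see that $Z(W_\varpi,\Phi_p)$ is the same for all $\varpi$ divisible by $p^N$. Call this value $Z_\infty(\Phi_p)$.

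For $r=m\theta+m'\in F_p^\times$, let $[r]\in H(\mathbb Q_p)$ be multiplication by $r$ on row vectors. Then $g_\varpi^{-1}[r]g_\varpi=\begin{pmatrix}\bar r&0\\m\varpi&r\end{pmatrix}$. So for sufficiently divisible $\varpi$,
$$[r]W_\varpi=\varepsilon(r)\mu(\bar r/r)\,W_{\varpi\bar r/r}.\tag{6.2}$$
It follows that $Z_\infty(\Phi_p(r\,\cdot))=\delta(r)^{-1}Z_\infty(\Phi_p)$. The same is true of $I$.

Replace $\Phi_p$ by $\Phi_p-\Phi_p(\varpi\,\cdot)$, successively for a uniformiser $\varpi$ at each prime above $p$. This multiplies both sides by the same non-zero function of $s$. We may therefore assume that $\Phi_p$ has compact support in $F_p^\times$.

Use the coordinates $h=\operatorname{diag}(y,1)[r]$, in which $dh=|y|^{-1}d^\times y\,d^\times r$. By (6.2), on the support of $\Phi_p$ we have
$$W_\varpi(h)=\varepsilon(r)\mu(\bar r/r)\cdot\psi(y)\mu(y)|y|\,\mathbf 1_{\mathcal O_p}(y\varpi\bar r/r).$$
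The integral over $y$ is (6.1), and what remains is $I(\Phi_p)$. ∎

## 7. The $p$-adic Asai $L$-function

Call $(P,\xi_{s,\chi})$ *critical* if $P$ is classical and $s$ is an integer with $1-t/2\le s\le t/2$. For fixed $(s,\chi)$, the $P$ making this point critical are Zariski-dense in $\mathcal U$. So the critical points are Zariski-dense in $\mathcal U\times\mathcal V$, for any disc $\mathcal V\subset\mathcal W$ containing some $\xi_{s,\chi}$.

### 7.1. Construction

**Proposition 7.1.** *There are periods $\Omega(P)\in\mathbb C^\times$, depending only on $P$, with the following property. Let $\mathcal V\subset\mathcal W$ be an affinoid on which $|s(\xi)|\le\varrho$, and let $(x,y)$ be $\varrho$-admissible. Then there is $\mathcal L_{x,y}\in\mathcal O(\mathcal U\times\mathcal V)$ whose value at each critical point is*
$$\Omega(P)\,e(\mu_P(p),\chi,s)\,\Lambda(\Pi[P],\chi,s)\cdot J_{x,y},\qquad J_{x,y}=\sigma_1(x)^{-a}\sigma_2(y)^{-b}I(\Phi_{x,y}).$$

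*Proof.* The characters $\chi$ occurring in $\mathcal V$ have bounded conductor. Take $N$ large and $f',d'$ close to $f,d$. By (4.1), the sections
$$B_1=(p^Nf'^2/d')^M,\qquad B_2=(p^{-N}Df'^2/d')^M$$
satisfy (3.3) on $\mathcal Y_N$.

View $a$ and $b$ as functions on $\mathbb D\times\mathcal V$ by taking $s=s(\xi)$. Then
$$\mathcal E=\xi(d')\,\mathcal F(a,b)\,(f'^2/d')^{(k_1^0-k_2^0)/2}\,B_1^{\lambda_1}B_2^{-\lambda_2}$$
is a section of $\iota_N^*\mathcal N\otimes\omega^{-2}$ over $\mathcal Y_N\times\mathcal V$. By Proposition 5.2, at a critical point it specialises to
$$p^{N(\kappa_1+\kappa_2)}D^{-\kappa_2}\,\sigma_1(x)^{-a}\,(-\sqrt D\,\sigma_2(y))^{-b}\,\chi(d)^{-1}E^\Phi_{a,b}.$$

Define
$$\mathcal L_{x,y}=(p^2/\mathbf a_p)^N\,\nu(\iota_{N*}\mathcal E).$$
By (3.4), $(p^2/\mathbf a_p)^Np^{N(\kappa_1+\kappa_2)}=(p/\mu_P(p))^N$. This is the factor which turns $g_{p^N}W$ into $W_{p^N}$. Now apply (4.2) and Lemmas 6.1 and 6.2. Since $s-b=1-t/2$, we obtain the stated value with
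$$\Omega(P)=\Omega^\circ(P)\,C(k_1,k_2)\,D^{-\kappa_2}(-\sqrt D)^{1-t/2}.\qquad∎$$

### 7.2. The interpolation formula

**Definition 7.2.** If $p$ splits, put $\mathcal W_F=\mathcal W$. Otherwise put $\varrho_n=p^{\lfloor n/2\rfloor}|D|^2c_0^{-3}$. For each $n$ with $\varrho_n>1$, let $\mathcal W_n$ consist of the characters which agree on $1+p^{\lfloor n/2\rfloor}\mathbb Z_p$ with $u\mapsto u^s\chi(u)^{-1}$, for some $s\in\mathbb C_p$ with $|s|<\varrho_n$ and some $\chi$ of conductor $p^n$. Put $\mathcal W_F=\bigsqcup_n\mathcal W_n$.

Each $\mathcal W_n$ is a finite union of open discs. For $p\ge5$, the condition $\varrho_n>1$ means $n\ge2$ if $p$ is inert, and $n\ge6$ if $p$ is ramified.

For classical $P$, set $\alpha_P=\mu_P(p)$ and
$$\beta_P=\varepsilon(\varpi_2)\,\mu_P(\varpi_1/\varpi_2)\quad(p\text{ split}),\qquad\beta_P=p^{-t/2}\quad(p\text{ non-split}).$$

**Theorem 7.3.** *Let $p$ be any prime, and let $\mathcal U$ be the two-dimensional family through a refined form of small slope. There is a unique analytic function $\mathcal L_{p,\mathrm{As}}$ on $\mathcal U\times\mathcal W_F$ such that, at every critical point of this space,*
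$$\mathcal L_{p,\mathrm{As}}(P,\xi_{s,\chi})=\Omega(P)\;e(\alpha_P,\chi,s)\;e(\beta_P,\chi,s)\;\Lambda(\Pi[P],\chi,s).$$

If a factor on the right has a pole, the product is formed as a function of $s$ before it is evaluated.

*Proof.* By density, the function is unique, and it suffices to construct it over an exhaustion of each component of $\mathcal W_F$ by closed discs. We write $\sim$ for equality up to a non-zero factor independent of the critical point.

*Split case.* Given $\mathcal V$, take $m$ large. Let $u_1$ and $u_2$ run over representatives of $(\mathbb Z/p^m)^\times$ and $(\mathbb Z/p^{m+1})^\times$, and put
$$x=(u_1p^{-m},0),\qquad y=(0,u_2p^{-m-1}).$$
These pairs are admissible, since the first components of $x$ and $\bar y$ have different negative valuations. Consider the analytic function
$$\sum_{u_1,u_2}u_1^{t/2}\,u_2^{t/2-1}\,\xi(u_2/u_1)\,\mathcal L_{x,y}.$$

Its critical values are those of Proposition 7.1, with $J_{x,y}$ replaced by $p^{ma+(m+1)b}I(\Phi_\chi)$. Here $\Phi_\chi=\sum\chi(u_1/u_2)\Phi_{x,y}$, that is,
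$$\Phi_\chi(r_1,r_2)=\chi(p^mr_1)\mathbf 1_{\mathbb Z_p^\times}(p^mr_1)\cdot p^{m+1}\int_{\mathbb Z_p^\times}\chi(u)^{-1}\psi(ur_2p^{-m-1})\,du.$$

We have $\delta(\varpi_1)=\varepsilon(p)p^{-s}/\beta_P$ and $\delta(\varpi_2)=\beta_Pp^{-s}$. Substituting $y=ur_2p^{-m-1}$ and using (6.1) gives
$$I(\Phi_\chi)\sim(\beta_Pp^s)^m(\beta_Pp^{1-s})^{m+1}e(\beta_P,\chi,s).$$
Hence
$$p^{ma+(m+1)b}I(\Phi_\chi)\sim(p^{t/2}\beta_P)^{2m+1}e(\beta_P,\chi,s).$$
By (3.4), $p^{t/2}\beta_P\sim\mathbf a_{\varpi_1}/\mathbf a_{\varpi_2}$, which is a unit on $\mathcal U$. Dividing by its $(2m+1)$-th power and by a constant gives the required function.

*Non-split case.* Fix a disc of $\mathcal W_n$, and put $m'=\lfloor n/2\rfloor$ and $m=n-m'$. On this disc, the restriction of $\chi$ to $1+p^{m'}\mathbb Z_p$ is constant. Since $2m\ge n$, there is $u\in\mathbb Z_p^\times$ with
$$\chi(1+l)=\psi(ul/p^n)\qquad(l\in p^m\mathbb Z_p).$$

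Take $x=p^{-m}$ and $y=up^{-m'}$. This pair is $\varrho$-admissible for $1\le\varrho<\varrho_n$. Indeed, the first condition is the definition of $\varrho_n$. The second holds because the coefficient of $\theta$ in $\sqrt D\,\bar y$ is $2up^{-m'}\notin\mathbb Z_p$.

For $l\in p^m\mathcal O_p$,
$$\Phi_{x,y}(p^{-m}(1+l))=\psi(u\operatorname{Tr}(l)/p^n)=\chi\big((1+l)(1+\bar l)\big)=\delta(1+l)^{-1}.$$
So $I(\Phi_{x,y})\sim\delta(p)^{-m}\sim p^{2ms}$. As $a+2s=b+1$, we get $J_{x,y}\sim u^{-b}p^{nb}$. Multiplying $\mathcal L_{x,y}$ by the analytic function $u^{t/2-1}\xi(u)$ replaces this by $\chi(u)^{-1}p^{nb}$.

Averaging the Gauss sum $G(\chi^{-1})$ over $1+p^m\mathbb Z_p$ kills all terms except those congruent to $u$ modulo $p^{m'}$. So $\chi(u)G(\chi^{-1})$ is constant on our disc. Therefore
$$\chi(u)^{-1}p^{nb}\sim G(\chi^{-1})p^{nb}=e(p^{-t/2},\chi,s),$$
and a constant multiple of $u^{t/2-1}\xi(u)\mathcal L_{x,y}$ is the required function. ∎

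**Remark 7.4.** Suppose $p$ splits and $\Pi[P]_p$ is unramified, with Satake parameters $\alpha_i^\circ=\mu_P(\varpi_i)$ and $\beta_i^\circ$. Then $\alpha_P=\alpha_1^\circ\alpha_2^\circ$ and $\beta_P=\alpha_1^\circ\beta_2^\circ$. For $\chi=1$, the product of $L^{(p)}$ with the two factors $e$ is
$$\Big(1-\frac{p^{s-1}}{\alpha_1^\circ\alpha_2^\circ}\Big)\Big(1-\frac{p^{s-1}}{\alpha_1^\circ\beta_2^\circ}\Big)\Big(1-\frac{\beta_1^\circ\alpha_2^\circ}{p^s}\Big)\Big(1-\frac{\beta_1^\circ\beta_2^\circ}{p^s}\Big)L^{\mathrm{imp}}_{\mathrm{As}}(\Pi[P],s).$$
So on the slice $\lambda_2=0$ we recover the formula of [KL], with the factors depending only on the weight absorbed into $\Omega(P)$.

## 8. Tame characters at non-split primes

In this section $p$ is not split and $\chi=1$. Write
$$V(P,s)=\Omega(P)\,e(\alpha_P,1,s)\,\Lambda(\Pi[P],1,s).$$
This is non-zero for critical $s$ outside a fixed bounded interval. To see this, use the Euler product and the functional equation [Ram], and the fact that the imprimitive corrections divide the local Euler polynomials [GLZ1, §1].

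We first interpolate $V$ at a fixed distance from either end of the critical range. For split $p$, functions of this kind at the end itself are the "improved" $p$-adic $L$-functions of [LZ].

**Proposition 8.1.** *There is $\gamma(S)\in\mathbb C(S)$, with a pole in $\mathbb C^\times$, such that the following holds for all fixed $a,b\ge0$. Each of*
$$P\mapsto V(P,\,b+1-\tfrac t2),\qquad P\mapsto\gamma(p^{t/2-a})\,V(P,\,\tfrac t2-a)$$
*agrees with a meromorphic function on $\mathcal U$ at all classical points with $t$ large.*

*Proof.* Take $m$ large, and a prime $\ell$ coprime to $p\mathfrak N$.

For fixed $b$, take $(x,y)=(p^{-m},0)$. Replace $\Phi_\ell$ by $\ell^2\mathbf 1_{\ell\mathbb Z_\ell^2}-\mathbf 1_{\mathbb Z_\ell^2}$, which is a sum of packets with $\mathbf y\ne0$. This multiplies the zeta integral by $\varepsilon(\ell)\ell^{2-2s}-1$.

For fixed $a$, take $(x,y)=(0,p^{-m})$. Replace $\Phi_\ell$ by $\mathbf 1_{\ell^{-1}\mathbb Z_\ell^2}-\mathbf 1_{\mathbb Z_\ell^2}$, which is a sum of packets with $\mathbf x\ne0$. This multiplies the zeta integral by $\varepsilon(\ell)^{-1}\ell^{2s}-1$.

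In each case the extra factor is analytic in $P$, and non-zero for large $t$. By Remark 5.3, the proof of Proposition 7.1 applies along these slices, with the factor $\sigma_2(y)^{-b}$ or $\sigma_1(x)^{-a}$ omitted from $J_{x,y}$.

In the first case $J_{x,y}\sim p^{ma}p^{2ms}=p^{m(b+1)}$, which is constant. In the second, with $\varpi$ a uniformiser,
$$J_{x,y}\sim p^{mb}\,\delta(p)^m\,\delta(\sqrt D)^{-1}\,\frac{1-q^{-1}\delta(\varpi)^{-1}}{1-\delta(\varpi)}.$$
Here $p^{mb}\delta(p)^m\sim p^{m(a-1)}$ is constant. Since $p$ is not split, $\bar\varpi/\varpi$ is a unit, so $\delta(\varpi)=\varepsilon(\varpi)q^{-s}$. The remaining factor is thus a rational function $\gamma(p^s)$, with a pole where $q^s=\varepsilon(\varpi)$. ∎

Let $\mathcal C$ be an irreducible component of the curve $\lambda_2=0$ in $\mathcal U$. It is a family with $k_2$ fixed, as in [KL]. Let $\mathcal K$ be its field of meromorphic functions. Put $S=p^s$ and $T=p^{t/2}$.

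By (3.4), $\alpha_P$ is $T^{-1}$ times a unit on $\mathcal C$. The other Frobenius eigenvalues of the Asai representation at $p$ are $\varepsilon(p)/\alpha_P$ and constants. So every rational expression in $p^s$ and these eigenvalues lies in $\mathcal K(S,T)$.

**Theorem 8.2.** *Let $p$ be inert or ramified. Let $\mathcal V\subset\mathcal W$ be an open set containing some $\xi_{s,\chi}$ with $\chi$ of conductor dividing $p$, and let $0\ne\mathcal R\in\mathcal K(S,T)$. There are no periods $\Omega'(P)\ne0$ and analytic function $\mathcal L'$ on $\mathcal C\times\mathcal V$ with*
$$\mathcal L'(P,\xi_{s,1})=\Omega'(P)\,\mathcal R(p^s,p^{t/2})\,\Lambda(\Pi[P],1,s)$$
*at all critical points $(P,\xi_{s,1})\in\mathcal C\times\mathcal V$ where $\mathcal R$ is defined.*

*Proof.* We first note that a non-zero polynomial in $\mathcal O(\mathcal C)[T]$ cannot vanish at $T=p^{t(P)/2}$ for almost all classical $P$. Divide by a power of $T$, so that the constant term is non-zero at some classical point. Since $\mathcal C$ is finite and flat over a disc, this point is a limit of classical points with $t\to+\infty$. Along these, $T\to0$ $p$-adically, which proves the claim. So an identity in $\mathcal K(T)$ may be tested at the classical points with $t$ large.

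Suppose $\mathcal L'$ exists, and put $\mathcal R'=\mathcal R/e(\alpha_P,1,s)\in\mathcal K(S,T)$. A character $\xi_{s,\chi}$ with conductor dividing $p$ is a limit of characters $\xi_{s',1}$, so $\mathcal V$ contains one of these. After shrinking $\mathcal C$, the slices $s=t/2-a$ and $s=b+1-t/2$ therefore lie in $\mathcal C\times\mathcal V$ for infinitely many $a$ and $b$.

Restrict $\mathcal L'$ to these slices and divide by the functions of Proposition 8.1, which are not identically zero on $\mathcal C$. We find that
$$\frac{\Omega'(P)}{\Omega(P)}\,(\mathcal R'/\gamma)(T/p^a,T)\qquad\text{and}\qquad\frac{\Omega'(P)}{\Omega(P)}\,\mathcal R'(p^{b+1}/T,T)$$
are values of elements of $\mathcal K$. These elements are non-zero for all but finitely many $a$ and $b$.

The periods cancel in their ratio. By the first paragraph, the rational function
$$\frac{(\mathcal R'/\gamma)(T/X,\,T)}{\mathcal R'(Y/T,\,T)}$$
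is independent of $T$ when $(X,Y)=(p^a,p^{b+1})$. These pairs are Zariski-dense, so it is independent of $T$ identically. Giving $T$ a general constant value, we see that it has the form $R_1(X)R_2(Y)$.

Now put $X=T/S$ and $Y=TS$. We obtain
$$\gamma(S)^{-1}=R_1(T/S)\,R_2(TS).$$
In the torus $ST\ne0$, the zeros and poles of the right side lie on curves where $T/S$ or $TS$ is constant. The left side vanishes along a curve where $S$ is constant. This is a contradiction. ∎
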